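\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\mI}{{\mathcal I}}
\newcommand{\mJ}{{\mathcal J}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{d_{\rm H}}
\newcommand{\dTV}{d_{\rm TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}
\title{Closed queueing networks of any size: sharp bounds for the open approximation and the limit law of the bottlenecks}
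\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anselmi, D'Auria and Walton proved that the non-bottleneck queues of a fixed closed multi-class product-form network converge to an open network when the populations grow in proportion. We replace this limit by an inequality. For every network, every population vector $n$ and every set $S$ of queues with utilizations $\rho_j<1$, the stationary law of $S$ is within total variation distance $C(\min_i n_i)^{-1}\sum_{j\in S}\rho_j(1-\rho_j)^{-2}$ of the open network with the same throughputs, where $C$ is an absolute constant. With at least four customers on each route we prove a finer bound in Hellinger distance, which is optimal up to a constant for every $S$ in the worst case over the rest of the network. For the proportionally fair rates of the original theorem, the optimal error is of order $(J/\min_i n_i)^{1/2}$ in a network of $J$ queues. Finally, under proportional growth, we find the joint limit law of all the queues, bottlenecks included, with no non-degeneracy assumption.
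\end{abstract}

\section{Introduction}

In a closed multi-class queueing network, a fixed number of customers circulate on each of several routes. For the networks of Baskett et al.\ \cite{BCMP} and Kelly \cite{Kelly}, the stationary distribution is a product over the queues, restricted to the states with the right populations. The restriction makes the queues dependent and the normalizing constant expensive to compute. It is therefore common to replace a part of the network by an open network, whose queues are independent and geometric; see Whitt \cite{Whitt}. This paper is about the error of that replacement.

The closest earlier result is Theorem~1 of Anselmi, D'Auria and Walton \cite{ADW}, which completed work of Gordon and Newell \cite{GN}, Pittel \cite{Pittel} and Walton \cite{Walton}. Fix the network and let the populations grow in proportion. Then the non-bottleneck queues converge in law, and in mean, to the open network fed at the proportionally fair rates. The theorem gives no rate of convergence. It does not allow the network to grow or the loads to approach one, and it does not give the law of the bottlenecks.

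Three other lines of research bear on these questions.
\begin{itemize}
\item \emph{Asymptotics of the normalizing constant.} McKenna and Mitra \cite{MM} wrote the constant as an integral, which is our starting point. Expansions for a fixed network are given there, by Casale \cite{Casale} and by Baryshnikov et al.\ \cite{BMP}. Truncated normal limits are known for networks with infinite-server stations in critical usage \cite{Crit}. Normal, exponential and uniform limits for single-class networks are discussed by Jelenkovi\'c et al.\ \cite{JKMM}.
\item \emph{Growing networks.} Malyshev and Yakovlev \cite{MY}, Fayolle and Lasgouttes \cite{FL} and Fricker and Tibi \cite{FT} prove asymptotic independence for single-class networks with many queues. For homogeneous zero-range processes, see Armend\'ariz and Loulakis \cite{AL} and, with two species, Grosskinsky \cite{Gross}.
\item \emph{Finite de Finetti theorems.} Diaconis and Freedman \cite{DF} give non-asymptotic bounds that cover one class and identical queues.
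\end{itemize}
We know of no earlier error bound for general multi-class networks that is uniform in the network.

\subsection{Our contribution.}
The main result, Theorem~\ref{main}, bounds the distance between any set $S$ of queues and the open network with the same throughputs. The bound involves only the populations and the loads in $S$. Its constant does not depend on the number of queues, the number of routes or the service rates. Theorem~\ref{means} is the companion bound for mean queue lengths, and Theorem~\ref{pf} treats the proportionally fair rates.

We then return to the regime of \cite{ADW}. Theorem~\ref{limit} gives the joint limit of all queues, which live on three scales. Theorem~\ref{rates} shows that the rate of convergence in \cite{ADW} is governed by the saturated queues that carry no fluid, and it gives a lower bound for every open approximation. As a result, Theorems~\ref{main} and~\ref{pf} are optimal up to constants (Corollary~\ref{sharp}).

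The proofs rest on the log-concavity of the McKenna--Mitra integrand. It makes certain generating functions strongly log-concave in the sense of Gurvits \cite{Gurvits}, and it gives two-sided matrix bounds on the way throughputs respond to populations. We turn these into distance bounds by applying a Poincar\'e inequality twice, in the spirit of Chatterjee \cite{Chat} and, for Poisson laws, of Kontoyiannis et al.\ \cite{KHJ}. The inequality that we need for the closed network is obtained by adding one queue at a time and using a stability theorem of Milman \cite{Milman}.

\subsection{Organization.}
Section~\ref{model} defines the closed and open networks, and Section~\ref{results} states the results. Section~\ref{rep} develops the representation used throughout. The results of Sections~\ref{res1}, \ref{res2} and \ref{res3} are proved in Sections~\ref{pr1}, \ref{pr2} and \ref{pr3}. The appendix contains the proof of a known discrete Poincar\'e inequality.

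\section{Closed and open network models.}\label{model}

\subsection{Stationary distribution and throughputs.}
There is a set $\mJ$ of $J$ single-server processor-sharing queues and a set $\mI$ of $I$ routes. Route $i$ has $n_i\ge1$ customers and visits at least one queue. Its mean service requirement at queue $j$ is $a_{ji}=1/\mu_{ji}$, and $a_{ji}=0$ if it does not visit $j$. Let $M_{ji}$ be the stationary number of route-$i$ customers at $j$, and let $M_j=\sum_iM_{ji}$. The law of $M$ is
\begin{equation}\label{pi}
\pi(m|n)=\frac1{B(n)}\prod_{j\in\mJ}m_j!\prod_{i\in\mI}\frac{a_{ji}^{m_{ji}}}{m_{ji}!},\qquad \sum_jm_{ji}=n_i\quad(i\in\mI).
\end{equation}
We use nothing but this formula, so the results apply to every discipline that leads to it. For $T\subset\mJ$, let $B_T$ be the normalizing constant of the network restricted to $T$. The throughputs satisfy the standard identities
\begin{equation}\label{thr}
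\Lambda_i(n)=\frac{B(n-e_i)}{B(n)},\qquad \sum_ia_{ji}\Lambda_i(n)=\bP(M_j>0).
\end{equation}
The \emph{proportionally fair} rates $\Lambda^*(n)$ maximize $\sum_in_i\log\Lambda_i$ subject to $\sum_ia_{ji}\Lambda_i\le1$ for all $j$.

\subsection{The open approximation.}
Given positive rates $\Lambda$, put $\rho_{ji}=a_{ji}\Lambda_i$, $\rho_j=\sum_i\rho_{ji}$ and $\eta_j=1-\rho_j$. Let $S$ be a set of queues with $\rho_j<1$. We compare the marginal $\pi_S$ of \eqref{pi} on $S$ with the law of the open network,
\[
\nu_{S,\Lambda}(m)=\prod_{j\in S}\eta_j\,m_j!\prod_i\frac{\rho_{ji}^{m_{ji}}}{m_{ji}!}.
\]
Let $q_{ji}=\rho_{ji}/\eta_j$, $Q=(q_{ji})_{j\in S,i\in\mI}$ and $K_i=\sum_{j\in S}M_{ji}$. One obtains $\nu_{S,\Lambda}$ by drawing independent standard exponential variables $W_j$ and then independent Poisson variables $M_{ji}$ with means $q_{ji}W_j$. So in the open network $K$ has mean $\kappa$ and covariance matrix $\Sigma$, where
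\[
\kappa_i=\sum_{j\in S}q_{ji},\qquad\Sigma=\diag(\kappa)+Q^\top Q.
\]
With $D=\diag(n)$, define
\begin{equation}\label{params}
\eps=\Big(\sum_{i,l}\frac{\Sigma_{il}^2}{n_in_l}\Big)^{1/2},\qquad
\gamma=\lambda_{\max}(D^{-1/2}\Sigma D^{-1/2}),\qquad
v=\sum_{j\in S}\frac{\rho_j}{(1-\rho_j)^2}.
\end{equation}
Since $\tr\Sigma\le v$, we have $\gamma\le\eps\le v/\min_in_i$.

We write $\dH(P,P')^2=\int(\sqrt{dP}-\sqrt{dP'})^2$ for the squared Hellinger distance, so that $\dTV\le\dH\le\sqrt2$. The Frobenius norm is $\|\cdot\|_F$, and $\preceq$ is the order on symmetric matrices. The letter $C$ denotes absolute constants.

\subsection{Bottlenecks under proportional growth.}\label{ray}
Fix the network and $\alpha\in(0,\infty)^I$, and take populations $n^c=c\alpha+O(1)$ with $c\to\infty$. In this regime, loads are computed at $\Lambda^*=\Lambda^*(\alpha)$. The non-bottlenecks are $\mJ^\circ=\{j:\rho_j<1\}$. The Lagrange multipliers of the proportionally fair problem form the non-empty compact polytope
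\[
\mP=\Big\{p\in\bR_+^{\mJ}:\ \sum_jp_j\rho_{ji}=\alpha_i\ \text{ for all }i,\quad p_j=0\text{ for }j\in\mJ^\circ\Big\}.
\]
Let $\mJ^+$ be the set of queues with $p_j>0$ for some $p\in\mP$. The remaining bottlenecks are called \emph{critical}, and they form the set $\mJ^0$.

Put $A=\diag(\alpha)$ and $\hat\rho_j=(\rho_{ji}/\sqrt{\alpha_i})_{i\in\mI}$. Let $\mE$ be the span of $\{\hat\rho_j:j\in\mJ^+\}$, and let $\Pi$ be the orthogonal projection onto $\mE^\perp$. Let $V$ be a random vector in $\bR_+^{\mJ^0}$ with density proportional to
\[
\exp\Big(-\tfrac12\Big|\sum_{j\in\mJ^0}t_j\,\Pi\hat\rho_j\Big|^2\Big),\qquad t\in\bR_+^{\mJ^0}.
\]
Integrability is checked in Section~\ref{pr3}. Finally, set
\[
\xi=\sum_{j\in\mJ^0}V_j\,\Pi\hat\rho_j,\qquad\theta=A^{-1/2}\,\bE\xi,\qquad H^\infty=A^{-1/2}(\Pi-\Cov\xi)A^{-1/2}.
\]

\section{Results on the open approximation.}\label{results}

\subsection{Independence in a network of any size.}\label{res1}
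Here $\rho$, $\eps$ and $v$ are computed at the throughputs $\Lambda(n)$. Thus $\rho_j$ is the utilization of queue $j$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every network and every set $S$ of queues with $\rho_j<1$,
\begin{equation}\label{main1}
\dH(\pi_S,\nu_{S,\Lambda(n)})\le C\eps\qquad\text{whenever }\min_in_i\ge4.
\end{equation}
For every population vector,
\begin{equation}\label{main2}
\dTV(\pi_S,\nu_{S,\Lambda(n)})\le\frac{C}{\min_in_i}\sum_{j\in S}\frac{\rho_j}{(1-\rho_j)^2}.
\end{equation}
\end{theorem}

For example, with $N$ customers on each route, any $o(N)$ queues with loads bounded away from one are jointly asymptotically independent, however many queues and routes the network has. So are a bounded number of queues with $1-\rho_j\gg N^{-1/2}$.

\begin{theorem}\label{means}
If $\min_in_i\ge4$ and $\rho_j<1$, then
\[
0\le\frac{\rho_j}{1-\rho_j}-\bE M_j\le\frac{C}{(1-\rho_j)^3}\sum_i\frac{\rho_{ji}^2}{n_i}.
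\]
\end{theorem}

\begin{remark}
Both theorems allow infinite-server stations outside $S$. Such a station is the limit, as $t\to\infty$, of $t$ identical queues that each take a fraction $1/t$ of its demands, and the constants do not depend on $t$.
\end{remark}

\subsection{Proportionally fair rates.}\label{res2}
The rates $\Lambda^*(n)$ used in \cite{ADW} are easier to compute than $\Lambda(n)$, but they are less accurate. Here $\rho$, $\gamma$ and $v$ are computed at $\Lambda^*(n)$.

\begin{theorem}\label{pf}
For every network and every set $S$ of queues with $\rho_j<1$,
\[
\dH(\pi_S,\nu_{S,\Lambda^*(n)})\le C\sqrt{J\gamma}\qquad\text{whenever }\min_in_i\ge4.
\]
For every population vector, $\dTV(\pi_S,\nu_{S,\Lambda^*(n)})\le C\sqrt{Jv/\min_in_i}$.
\end{theorem}

\subsection{The limit law and exact rates.}\label{res3}
We now use the setting of Section~\ref{ray}.

\begin{theorem}\label{limit}
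Let $P$ be uniform on $\mP$, let $M^\circ$ have law $\nu_{\mJ^\circ,\Lambda^*}$, and let $P,V,M^\circ$ be independent. Then, in distribution and with all joint moments,
\[
\Big(\big(M_{ji}/c\big)_{j\in\mJ^+},\ \big(M_{ji}/\sqrt c\,\big)_{j\in\mJ^0},\ (M_{ji})_{j\in\mJ^\circ}\Big)\longrightarrow
\Big((\rho_{ji}P_j)_{j\in\mJ^+},\ (\rho_{ji}V_j)_{j\in\mJ^0},\ M^\circ\Big).
\]
\end{theorem}

The third component contains Theorems~1 and~2 of \cite{ADW}. The first shows that the stationary fluid is spread uniformly over the set of states that attracts the fluid model of \cite{ADW}.

\begin{theorem}\label{rates}
Let $S\subset\mJ^\circ$, and compute $\kappa$ and $\Sigma$ at $\Lambda^*$.
\begin{itemize}
\item[(a)] With $K$ distributed as under $\nu_{S,\Lambda^*}$,
\[
\sqrt c\;\dTV(\pi_S,\nu_{S,\Lambda^*})\longrightarrow\tfrac12\,\bE\,|\theta\cdot(K-\kappa)|.
\]
If there is a critical queue, then $\theta\ne0$. If there is none, then the distance is $O(1/c)$.
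\item[(b)] For any sequence of rates $\Lambda^c$ under which the queues of $S$ are stable,
\[
\liminf_{c\to\infty}\;c\,\dH(\pi_S,\nu_{S,\Lambda^c})\ge\tfrac14\,\|\Sigma^{1/2}H^\infty\Sigma^{1/2}\|_F.
\]
If the right side is positive, then also $\liminf c\,\dTV(\pi_S,\nu_{S,\Lambda^c})>0$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{sharp}
\begin{itemize}
\item[(a)] Take any stable open network on a set $S$ and any $\alpha$. By adding one queue and one route, it can be completed to a closed network in which the loads of $S$ converge to the given ones and
\[
\liminf_{c\to\infty}\ \dH(\pi_S,\nu_{S,\Lambda^c})/\eps\ge1/8
\]
for every choice of rates $\Lambda^c$. Here $\eps$ is as in Theorem~\ref{main}.
\item[(b)] For each $J\ge3$ there is a network with $J$ queues and two routes in which, for $n^c=(c,c)$ and a single queue $S$, we have $\gamma=2/c$ and $\lim\sqrt c\,\dTV(\pi_S,\nu_{S,\Lambda^*})\ge\frac14\sqrt{J-2}$.
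\end{itemize}
\end{corollary}

\begin{remark}
Taking $t$ disjoint copies of a network multiplies $\eps^2$ by $t$ and raises $1-\dH^2/2$ to the power $t$. So part (a) gives networks with $\dH$ of order $\min(1,\eps)$ for small and large $\eps$ alike. This optimality is in the worst case over the queues outside $S$; a particular network can have a smaller error. We do not know whether the number four in \eqref{main1} can be lowered, and we have not computed $C$.
\end{remark}

\section{Proofs of the results.}\label{proofs}

\subsection{A log-concave representation.}\label{rep}
Given $M$, let $U_j$, $j\in\mJ$, be independent gamma variables with shapes $M_j+1$ and unit scale. The pair $(U,M)$ has density
\begin{equation}\label{joint}
\frac1{B(n)}\prod_je^{-u_j}\prod_i\frac{(a_{ji}u_j)^{m_{ji}}}{m_{ji}!}.
\end{equation}
Put $X_i=\sum_ja_{ji}U_j$ and $Y_i=n_i/X_i$. Summing over $m$, we see that $U$ has density proportional to $e^{-\sum_ju_j}\prod_ix_i^{n_i}$, which is the integrand of \cite{MM}. Given $U$, the customers are placed independently, and a route-$i$ customer is at $j$ with probability $a_{ji}U_j/X_i$. Also $\bE U_j=\bE M_j+1$ and $\bE Y_i=\Lambda_i(n)$.

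Multiplying the demands of route $i$ by $\Lambda_i$ leaves $\pi$ unchanged and divides the throughput of that route by $\Lambda_i$. In each of the following subsections we use this to arrange that the reference rates equal one, so that $a_{ji}=\rho_{ji}$.

For $T\subset\mJ$, $r\in\bZ_+^I$ and $y\in\bR_+^I$, define
\begin{equation}\label{G}
G_r(y)=\int_{\bR_+^T}e^{-\sum_{j\in T}u_j}\prod_i\frac{(y_i+\sum_{j\in T}a_{ji}u_j)^{r_i}}{r_i!}\,du=\sum_{k\le r}B_T(r-k)\frac{y^k}{k!}.
\end{equation}
Set $G_r=0$ if $r$ has a negative entry. Then $\partial_iG_r=G_{r-e_i}$ and $G_r(0)=B_T(r)$. Assume that $y_i>0$ for every route that avoids $T$, so that $G_r(y)>0$. Put
\[
\lambda_i(r,y)=\frac{G_{r-e_i}(y)}{G_r(y)},\qquad
H_{il}(r,y)=1-\frac{G_r(y)\,G_{r-e_i-e_l}(y)}{G_{r-e_i}(y)\,G_{r-e_l}(y)}\quad(r_i,r_l\ge1).
\]
These definitions give
\begin{equation}\label{deriv}
\frac{\partial\lambda_i}{\partial y_l}=-\lambda_i\lambda_lH_{il},\qquad\lambda_l(r-e_i,y)=\lambda_l(r,y)\,(1-H_{il}(r,y)).
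\end{equation}
Extending the notation above, let $Y_i=r_i/(y_i+\sum_{j\in T}a_{ji}U_j)$, where $U$ has the normalized integrand of \eqref{G} as its density. Then $\bE Y_i=\lambda_i$.

\begin{lemma}\label{hess}
The function $G_r$ is log-concave, $H\succeq0$, $H_{ii}\le1/r_i$, and $G_{r-ke_i}/G_r\le\lambda_i^k$ for all $k\ge1$. On the indices with $r_i\ge2$,
\begin{equation}\label{ident}
H+\Cov\big((Y_i/\lambda_i)_i\big)=\diag\Big(\frac{1-H_{ii}}{r_i-1}\Big).
\end{equation}
In particular, both matrices on the left are $\preceq\diag(1/(r_i-1))$.
\end{lemma}
\begin{proof}
The integrand in \eqref{G} is jointly log-concave in $(y,u)$. By Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave functions are log-concave, $G_r$ is log-concave on $\bR_+^I$. Its logarithm has Hessian $(-\lambda_i\lambda_lH_{il})$, so $H\succeq0$; on the boundary of the orthant this follows by continuity. By \eqref{deriv}, $\lambda_i(r-e_i,y)\le\lambda_i(r,y)$, and iteration bounds $G_{r-ke_i}/G_r$.

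From \eqref{G}, $\bE Y_iY_l=\lambda_i\lambda_l(1-H_{il})$ for $i\ne l$, and $\bE Y_i^2=\frac{r_i}{r_i-1}\lambda_i^2(1-H_{ii})$ for $r_i\ge2$. This is \eqref{ident}. Its diagonal gives $H_{ii}\le1/r_i$ for $r_i\ge2$, and $H_{ii}=1$ when $r_i=1$.
\end{proof}

We also need some standard facts. Let $\Exp^S$ be the law of independent standard exponential variables indexed by $S$. Let $\Poi(z)$ be the law of independent Poisson variables with means $z_i$, and let $\Delta_if(k)=f(k+e_i)-f(k)$. These laws satisfy the Poincar\'e inequalities $\Var f\le4\,\bE|\nabla f|^2$ \cite{BL} and $\Var f\le\sum_iz_i\bE(\Delta_if)^2$ \cite{Klaassen}, respectively. For any random variable $b\ge0$ with finite mean,
\begin{equation}\label{sqrt}
\bE(\sqrt b-\sqrt{\bE b})^2=2\sqrt{\bE b}\,(\sqrt{\bE b}-\bE\sqrt b)\le2\Var\sqrt b.
\end{equation}
Apply this to a likelihood ratio and then use the Poincar\'e inequalities. If $P$ has a smooth positive density $h$ with respect to $\Exp^S$, we get
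\begin{equation}\label{fishE}
\dH(P,\Exp^S)^2\le2\,\bE_P|\nabla\log h|^2.
\end{equation}
If $p$ is a law whose support is a box $\{0\le k\le\ell\}$, and $b_i(k)=(k_i+1)p(k+e_i)/p(k)$ are its \emph{birth rates}, we get, for $z>0$,
\begin{equation}\label{fishP}
\dH(p,\Poi(z))^2\le2\sum_i\bE_p(\sqrt{b_i}-\sqrt{z_i})^2.
\end{equation}
A direct calculation gives
\begin{equation}\label{poipoi}
\dH(\Poi(z),\Poi(z'))^2\le\sum_i(\sqrt{z_i}-\sqrt{z_i'})^2.
\end{equation}

Milman \cite[Theorem 5.5]{Milman} proved that two log-concave probability measures on $\bR^d$ at total variation distance at most $1/2$ have Cheeger constants within an absolute factor of each other. For such measures the Cheeger and Poincar\'e inequalities are equivalent up to absolute constants \cite[Theorem 1.5]{Milman}. We use the following consequence.

\begin{lemma}[Milman]\label{milman}
There is an absolute constant $C_0$ such that every log-concave law $P$ on $\bR_+^S$ with $\dTV(P,\Exp^S)\le1/2$ satisfies $\Var_Pf\le C_0\,\bE_P|\nabla f|^2$ for all $f$ that are smooth on the open orthant.
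\end{lemma}

The last tool is also known. It comes from the Bochner method of Boudou et al.\ \cite{BCDP}; see Chen and Wang \cite{CW} for a systematic treatment. A short proof is in Appendix~\ref{app}.

\begin{lemma}\label{bochner}
Let $p$ be a law whose support is a box $\{0\le k\le\ell\}$, with birth rates $b_i$. Suppose that for each $k$ we have $b_l(k+e_i)=b_l(k)(1-H_{il}(k))$ for all $i,l$ with $k_i<\ell_i$ and $k_l<\ell_l$, where $H(k)\succeq0$. Then $\Var_pf\le\sum_i\bE_p[b_i(\Delta_if)^2]$ for all $f$.
\end{lemma}

\subsection{Analysis of a set of queues.}\label{pr1}
Normalize so that $\Lambda_i(n)=1$, and assume $n_i\ge4$ for all $i$. Lemma~\ref{hess} for the whole network, with $y=0$, gives
\begin{equation}\label{Ymom}
\bE Y_i=1,\qquad\Cov Y\preceq2D^{-1},\qquad\bE Y_i^4\le\frac{n_i^4}{n_i(n_i-1)(n_i-2)(n_i-3)}\le11.
\end{equation}
From now on $G$ is defined with $T=\mJ\setminus S$. Put
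\[
W=(\eta_jU_j)_{j\in S},\qquad Z=Q^\top W,\qquad\lambda_i=\lambda_i(n,Z)=\bE[Y_i\,|\,W].
\]
Then $\bE\lambda_i=1$ and $\bE\lambda_i^4\le11$. By \eqref{joint}, $W$ has a density proportional to $e^{-\sum_iZ_i}G_n(Z)$ with respect to $\Exp^S$. So its law is log-concave, and the logarithmic gradient of this density is
\[
\zeta=Q(\lambda-\mathbf1),\qquad\text{with }\bE\zeta=0.
\]
We show first that $W$ is nearly exponential, and then that $K$ given $W$ is nearly Poisson. Let
\[
\sigma^2=\|QD^{-1}Q^\top\|_F^2=\sum_{i,l}\frac{(Q^\top Q)_{il}^2}{n_in_l}\le\eps^2.
\]

\begin{proposition}\label{stage1}
There are absolute constants $\eps_0,C_1>0$ such that, if $\sigma\le\eps_0$, then the law of $W$ satisfies the Poincar\'e inequality with constant $C_0$, and
\[
\dH(W,\Exp^S)^2\le2\,\bE|\zeta|^2\le C_1^2\sigma^2,\qquad\bE W_j^4\le C\quad(j\in S).
\]
\end{proposition}
\begin{proof}
Let $H=H(n,Z)$, $L=\diag(\lambda)$ and $R=LQ^\top QL$. By \eqref{deriv}, $\nabla\zeta=-QLHLQ^\top$. Since $0\preceq H\preceq2D^{-1}$,
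\begin{equation}\label{RH}
\bE\|\nabla\zeta\|_F^2=\bE\tr(RHRH)\le4\sum_{i,l}\frac{(Q^\top Q)_{il}^2}{n_in_l}\,\bE\lambda_i^2\lambda_l^2\le44\sigma^2.
\end{equation}
Suppose we know that $\dH(W,\Exp^S)\le1/2$. Then Lemma~\ref{milman} gives the Poincar\'e inequality. Applying it to each $\zeta_j$ gives $\bE|\zeta|^2\le44C_0\sigma^2$. With \eqref{fishE}, this is the claimed bound with $C_1^2=88C_0$. Moreover $\bP(W_j\le2)\ge1/2-e^{-2}>1/3$ and $\Var W_j\le C_0$, so $\bE W_j\le2+\sqrt{3C_0}$. Then $\Var(W_j^2)\le4C_0\bE W_j^2$ bounds the fourth moment.

Choose $\eps_0$ so that $C_1\eps_0+2\sqrt{\eps_0}\le1/2$. We prove $\dH(W,\Exp^S)\le1/2$ by induction on $|S|$; the empty set is trivial. Take $j\in S$ and $S'=S\setminus\{j\}$. Removing $j$ does not change the other variables $W_l$ and does not increase $\sigma$. So the proposition for $S'$ gives $\dH(W_{S'},\Exp^{S'})\le C_1\sigma$. Apply \eqref{fishE} to the conditional law of $W_j$ given $W_{S'}$. The mean squared Hellinger distance from this law to the standard exponential is at most
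\[
2\,\bE\zeta_j^2\le2\Var\Big(\sum_iq_{ji}Y_i\Big)\le4\sum_i\frac{q_{ji}^2}{n_i}\le4\sigma,
\]
by \eqref{Ymom}. The triangle inequality gives $\dH(W,\Exp^S)\le C_1\sigma+2\sqrt\sigma\le1/2$.
\end{proof}

By \eqref{joint}, the conditional law of $K$ given $W$ is
\begin{equation}\label{pk}
p(k)=\frac{B_T(n-k)\,y^k}{k!\,G_n(y)},\qquad y=Z.
\end{equation}
Its mean is $\bar k_i=y_i\lambda_i(n,y)$.

\begin{proposition}\label{stage2}
The law \eqref{pk} satisfies $\dH(p,\Poi(\bar k))\le C\delta$, where $\delta^2=\sum_i\bar k_i^2/n_i^2$.
\end{proposition}
\begin{proof}
In this proof expectations refer to $p$. We ignore the coordinates with $y_i=0$, which vanish. We may assume $\delta\le1/20$. Then every route meets $T$, since otherwise $\bar k_i=n_i$. So $p$ is positive on $\{k\le n\}$. Its birth rates are $b_i(k)=y_i\lambda_i(n-k,0)$, and they satisfy $b_l(k+e_i)=b_l(k)(1-H_{il})$ with $H=H(n-k,0)$. The generating function of $K$ is $z\mapsto G_n((y_iz_i)_i)/G_n(y)$, so Lemma~\ref{hess} gives
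\begin{equation}\label{Kmom}
\Cov K\preceq\diag(\bar k),\qquad\bE[K_i(K_i-1)\cdots(K_i-s+1)]\le\bar k_i^{\,s}.
\end{equation}

\emph{Truncation.} Let $\ell_i=\lfloor n_i/2\rfloor$, and let $p'$ be $p$ conditioned on $\{K\le\ell\}$. Primes will refer to $p'$. By \eqref{Kmom}, the discarded event has probability
\[
\tau\le\sum_i\frac{\bar k_i^2}{\ell_i(\ell_i+1)}\le5\delta^2\le\frac1{80}.
\]
Hence $\dH(p,p')^2\le2\tau$. For a unit vector $e$, the variable $\sum_ie_i(K_i-\bar k_i)/\sqrt{\bar k_i}$ has mean zero and variance at most one under $p$. By Cauchy--Schwarz, its mean under $p'$ is at most $\sqrt\tau/(1-\tau)$ in absolute value. Thus $\sum_i(\bar k_i'-\bar k_i)^2/\bar k_i\le2\tau$, and \eqref{poipoi} gives $\dH(\Poi(\bar k),\Poi(\bar k'))^2\le2\tau$. It remains to compare $p'$ with $\Poi(\bar k')$.

\emph{The two Poincar\'e inequalities.} The birth rates of $p'$ are $b_i'=b_i\mathbf1\{k_i<\ell_i\}$, and $\bE'b_i'=\bar k_i'$. On the indices with $k_i<\ell_i$, they satisfy $b_l'(k+e_i)=b_l'(k)(1-H_{il}')$. Here $H'$ equals $H$, except that $H_{ii}'=1$ when $k_i=\ell_i-1$. So $H'\succeq H\succeq0$. We use \eqref{fishP}, \eqref{sqrt}, Lemma~\ref{bochner}, and the inequality $|\sqrt{1-t}-1|\le|t|$ for $t\le1$, to get
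\[
\dH(p',\Poi(\bar k'))^2\le4\sum_i\Var'\sqrt{b_i'}\le4\,\bE'\sum_{i,l}b_i'b_l'(H_{il}')^2.
\]
On the same indices, $n_i-k_i-1\ge n_i/2$, so $0\preceq H\preceq2D^{-1}$ by Lemma~\ref{hess}. Therefore
\begin{equation}\label{bb}
\sum_{i,l}b_i'b_l'(H_{il}')^2\le\sum_ib_i^2\Big(\frac4{n_i^2}\mathbf1\{k_i<\ell_i\}+\mathbf1\{k_i=\ell_i-1\}\Big).
\end{equation}
When $k_i<\ell_i$ we have $H_{ii}\le1/2$, and so
\[
p(k)b_i(k)^2\le2p(k)b_i(k)b_i(k+e_i)=2(k_i+1)(k_i+2)\,p(k+2e_i).
\]
By \eqref{Kmom}, the $i$th summand on the right of \eqref{bb} therefore has $p$-expectation at most
\[
\frac{8\bar k_i^2}{n_i^2}+\frac{2\bar k_i^{\,\ell_i+1}}{(\ell_i-1)!}
\le\frac{\bar k_i^2}{n_i^2}\Big(8+18\,\ell_i^2\Big(\frac{3e}{20}\Big)^{\ell_i-1}\Big)\le C\,\frac{\bar k_i^2}{n_i^2}.
\]
Here we used $\bar k_i\le n_i/20$, $n_i\le3\ell_i$ and $\ell^{\ell-1}/(\ell-1)!\le e^{\ell-1}$. Since $p'\le p/(1-\tau)$, the proposition follows.
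\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For \eqref{main1} we may assume $\eps\le\eps_0$. In both the closed and the open network, $M_S$ is obtained from $(W,K)$ by placing each route-$i$ customer independently at $j$ with probability $q_{ji}W_j/Z_i$. So it is enough to compare the two laws of $(W,K)$. In the open network, $W$ has law $\Exp^S$ and $K$ given $W$ has law $\Poi(Z)$. By Propositions~\ref{stage1} and~\ref{stage2} and by \eqref{poipoi},
\begin{equation}\label{three}
\dH(\pi_S,\nu_{S,\Lambda(n)})\le C_1\eps+C\Big(\sum_i\frac{\bE Z_i^2\lambda_i^2}{n_i^2}\Big)^{1/2}+\Big(\sum_i\bE Z_i\phi_i^2\Big)^{1/2},\qquad\phi_i=\sqrt{\lambda_i}-1.
\end{equation}
Let $\tilde Z_i=Z_i+\kappa_i$. Proposition~\ref{stage1} and Minkowski's inequality give $\bE\tilde Z_i^4\le C\kappa_i^4$. Since $\kappa_i\le\Sigma_{ii}$, it follows that
\begin{equation}\label{Zl}
\sum_i\frac{\bE\tilde Z_i^2\lambda_i^2}{n_i^2}\le C\sum_i\frac{\kappa_i^2}{n_i^2}\le C\eps^2.
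\end{equation}
This bounds the second term of \eqref{three}.

For the third term, take a route with $\kappa_i>0$. By \eqref{sqrt} and the Poincar\'e inequality for $W$, we have $\bE\phi_i^2\le2C_0\bE|\nabla\phi_i|^2$. Also $|\nabla\tilde Z_i^{1/2}|^2=\sum_jq_{ji}^2/(4\tilde Z_i)\le\kappa_i/4$. Hence
\begin{align*}
\bE\tilde Z_i\phi_i^2&=\Var(\tilde Z_i^{1/2}\phi_i)+(\bE\tilde Z_i^{1/2}\phi_i)^2\\
&\le2C_0\,\bE[\tilde Z_i|\nabla\phi_i|^2]+\Big(\frac{C_0\kappa_i}2+\bE\tilde Z_i\Big)\bE\phi_i^2\le C\,\bE[\tilde Z_i|\nabla\phi_i|^2].
\end{align*}
Let $R$ and $H$ be as in \eqref{RH}, and let $R'=\diag(\tilde Z_i\lambda_i)$. By \eqref{deriv} and Cauchy--Schwarz,
\[
4\sum_i\tilde Z_i|\nabla\phi_i|^2=\tr(R'HRH)\le\tfrac12\tr(R'HR'H)+\tfrac12\tr(RHRH).
\]
As $0\preceq H\preceq2D^{-1}$, the first trace on the right is at most $4\sum_i\tilde Z_i^2\lambda_i^2/n_i^2$. By \eqref{Zl} and \eqref{RH}, both traces have expectation at most $C\eps^2$. This proves \eqref{main1}.

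If $\min_in_i\ge4$, then \eqref{main2} follows from $\eps\le v/\min_in_i$. Otherwise, by \eqref{thr}, both laws give the empty state probability at least $1-\sum_{j\in S}\rho_j$. So $\dTV\le v\le3v/\min_in_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{means}]
Take $S=\{j\}$, so that $\sigma=\sum_iq_{ji}^2/n_i$ and $\rho_j/\eta_j-\bE M_j=(1-\bE W)/\eta_j$. The Lebesgue density of $W$ has logarithmic derivative $\zeta-1$. Integration by parts gives $\bE[W(1-\zeta)]=1$, that is, $1-\bE W=-\Cov(W,\zeta)$. This is non-negative because $\zeta$ is non-increasing in $W$. It is at most $C\sigma$, by Proposition~\ref{stage1} if $\sigma\le\eps_0$ and trivially otherwise.
\end{proof}

\subsection{Proof of the bound for proportionally fair rates.}\label{pr2}
Normalize so that $\Lambda_i^*(n)=1$, and write $\lambda_i=\Lambda_i(n)=\bE Y_i$.

\begin{lemma}\label{virial}
$\sum_in_i(\lambda_i-1)^2/\lambda_i\le J$.
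\end{lemma}
\begin{proof}
By Jensen's inequality,
\begin{equation}\label{sumX}
\sum_i\frac{n_i}{\lambda_i}\le\sum_i\bE X_i=\sum_j\rho_j(\bE M_j+1)\le\sum_in_i+J.
\end{equation}
By \eqref{thr}, $\lambda$ is feasible for the proportionally fair problem. First-order optimality of $\mathbf1$ then gives $\sum_in_i\lambda_i\le\sum_in_i$. Add the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pf}]
Let $\beta=J\gamma$. We may assume $\beta\le1/32$. The definition of $\gamma$ gives $\kappa_i\le\gamma n_i$ and $Q^\top Q\preceq\gamma D$. Hence $QD^{-1}Q^\top$ has norm at most $\gamma$, and
\begin{equation}\label{gam}
\sum_i\frac{\kappa_i^2}{n_i}=\mathbf1^\top QD^{-1}Q^\top\mathbf1\le\beta,\qquad\sum_{j,i}\frac{q_{ji}^2}{n_i}\le\beta.
\end{equation}
Let $\mI'=\{i:\lambda_i>2\}$. Lemma~\ref{virial} gives
\begin{equation}\label{split}
\sum_{i\in\mI'}\kappa_i\lambda_i\le4\beta,\qquad\sum_{i\notin\mI'}n_i(\lambda_i-1)^2\le2J,\qquad\sum_i\kappa_i(\sqrt{\lambda_i}-1)^2\le\beta.
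\end{equation}
So $t=Q(\lambda-\mathbf1)$ satisfies $|t|\le\sqrt{2\beta}+4\beta\le1/2$.

Let primes denote quantities computed at $\Lambda(n)$. Then $\eta_j'=\eta_j(1-t_j)>0$ and $q_{ji}'\le2\lambda_iq_{ji}$. Thus $q_{ji}'\le4q_{ji}$ for $i\notin\mI'$, while $\sum_{i\in\mI'}\kappa_i'\le8\beta$. By \eqref{gam},
\[
\eps'\le\Big(\sum_i\frac{\kappa_i'^2}{n_i^2}\Big)^{1/2}+\sum_{j,i}\frac{q_{ji}'^2}{n_i}\le(16\beta+64\beta^2)^{1/2}+16\beta+64\beta^2\le C\sqrt\beta.
\]
If $\min_in_i\ge4$, Theorem~\ref{main} now gives $\dH(\pi_S,\nu_{S,\Lambda(n)})\le C\sqrt\beta$.

Next we compare the two open networks. At queue $j$, their Hellinger affinity is
\[
F_j=\sum_m\sqrt{\nu_{\{j\},\Lambda(n)}(m)\,\nu_{\{j\},\Lambda^*(n)}(m)}=\frac{\sqrt{\eta_j\eta_j'}}{1-\sum_i\rho_{ji}\sqrt{\lambda_i}}.
\]
Since $|t_j|\le1/2$,
\[
\frac1{F_j}=\frac{2-t_j+\sum_iq_{ji}(\sqrt{\lambda_i}-1)^2}{2\sqrt{1-t_j}}\le1+t_j^2+\sum_iq_{ji}(\sqrt{\lambda_i}-1)^2.
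\]
Their squared distance is therefore $2(1-\prod_jF_j)\le2\sum_j(1/F_j-1)\le C\beta$, by \eqref{split}. This proves the first claim, and the second follows when $\min_in_i\ge4$.

If $\min_in_i\le3$, we may assume $Jv\le1/32$. By \eqref{thr} and \eqref{split}, the closed network has a customer in $S$ with probability at most $\sum_i\kappa_i\lambda_i\le2v+4\beta\le6Jv$. In the open network this probability is at most $v$. So $\dTV\le6Jv$, which is enough.
\end{proof}

\subsection{Proofs for proportional growth.}\label{pr3}
Normalize so that $\Lambda_i^*(\alpha)=1$, and write $n=n^c$. In this subsection, $O(\cdot)$ and the constants $c_1,C_2$ may depend on the network and on the sequence $n^c$.

\begin{proof}[Proof of Theorem~\ref{limit}]
Regard $\mP$ as a subset of $\bR^{\mJ^+}$, and choose $p^0\in\mP$ with all coordinates positive. The affine hull of $\mP$ is $p^0+\mathcal N$, where $\mathcal N=\{s:\sum_{j\in\mJ^+}s_j\hat\rho_j=0\}$. For $s\in\mathcal N^\perp$ and $t\in\bR_+^{\mJ^0}$, put
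\[
g(s,t)=\sum_{j\in\mJ^+}s_j\hat\rho_j+\sum_{j\in\mJ^0}t_j\hat\rho_j.
\]
Suppose $g(s,t)=0$. Then $(p^0+hs,ht)$ is a Lagrange multiplier for small $h>0$. This forces $t=0$, by the definition of $\mJ^0$, and then $s=0$. By compactness,
\begin{equation}\label{coerc}
|g(s,t)|\ge c_1(|s|+|t|).
\end{equation}
In particular $|\sum_jt_j\Pi\hat\rho_j|\ge c_1|t|$ for $t\ge0$, so $V$ is well defined.

Change variables by
\[
u_{\mJ^+}=cp+\sqrt c\,s,\qquad u_{\mJ^0}=\sqrt c\,t,\qquad u_{\mJ^\circ}=u^\circ,\qquad p\in p^0+\mathcal N,\quad s\in\mathcal N^\perp.
\]
Then $x_i-n_i=\sqrt{c\alpha_i}\,g_i+O(1+|u^\circ|)$. With $\varphi(z)=z-1-\log z$, the density of $U$ in the new variables is proportional to
\[
f_c=\mathbf1\{p+s/\sqrt c\ge0,\ t\ge0,\ u^\circ\ge0\}\exp\Big(-\sum_{j\in\mJ^\circ}\eta_ju_j-\sum_in_i\varphi(x_i/n_i)\Big).
\]
Almost everywhere, $f_c$ converges to
\[
\mathbf1\{p\in\mP,\ t\ge0,\ u^\circ\ge0\}\exp\Big(-\sum_{j\in\mJ^\circ}\eta_ju_j-\tfrac12|g(s,t)|^2\Big).
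\]

To dominate $f_c$, note that
\[
n_i\varphi(x_i/n_i)\ge(\sqrt{x_i}-\sqrt{n_i})^2\ge\tfrac12\big(|x_i-n_i|/\sqrt{n_i}-1\big).
\]
On the support of $f_c$ we also have $|p|=O(1+|s|)$, because $\sum_jp_j=\sum_i\alpha_i$ and $p\ge-s/\sqrt c$. With \eqref{coerc}, and a smaller $c_1$, this gives
\[
f_c\le C_2\exp\big(-c_1(|p|+|s|+|t|+|u^\circ|)\big)\qquad\text{for large }c.
\]
Since $\log Y_i\le1+\varphi(x_i/n_i)$, a bound of the same form holds after multiplying $f_c$ by fixed powers of the $Y_i$. Also $Y_i\to1$ pointwise. So the normalized densities converge in $L^1$, and we may pass to the limit in the expectation of any polynomial in $(p,s,t,u^\circ,Y)$ whose coefficients converge.

In the limit, $p$, $(s,t)$ and $u^\circ$ are independent. The vector $p$ is uniform on $\mP$, and the $u_j^\circ$ are independent exponentials with rates $\eta_j$. For fixed $t$, the map $s\mapsto g-\Pi g$ is an affine bijection from $\mathcal N^\perp$ onto $\mE$. Hence $t$ has the law of $V$, and
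\begin{equation}\label{glaw}
g=\xi+\Gamma,\qquad\text{with $\Gamma$ standard Gaussian in $\mE$ and independent of $V$.}
\end{equation}

Given $U$, the route-$i$ counts are multinomial, with $n_i$ trials and probabilities $\rho_{ji}U_jY_i/n_i$. The law of large numbers on $\mJ^+\cup\mJ^0$ and the Poisson limit on $\mJ^\circ$ give the convergence in distribution. The $k$th conditional factorial moment of $M_{ji}$ is at most $(\rho_{ji}U_jY_i)^k$. So the rescaled variables have bounded moments of every order, and their moments converge.
\end{proof}

The same argument applies to $\sqrt c\,(Y_i-1)=-Y_i\sqrt c\,(X_i-n_i)/n_i$. It shows that $\sqrt c\,(Y-\mathbf1)$ converges to $-A^{-1/2}g$ with all moments. By \eqref{glaw} and \eqref{ident}, with $H$ defined for the whole network,
\begin{equation}\label{lims}
\sqrt c\,(\Lambda(n^c)-\mathbf1)\to-\theta,\qquad c\,H(n^c,0)\to A^{-1}-A^{-1/2}(\Cov g)A^{-1/2}=H^\infty.
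\end{equation}

\begin{proof}[Proof of Theorem~\ref{rates}]
(a) By Theorem~\ref{main}, $\dTV(\pi_S,\nu_{S,\Lambda(n^c)})=O(1/c)$. The laws $\nu_{S,\Lambda}$ form an exponential family in $\log\Lambda$ with statistic $K$. So they are differentiable in $\ell^1$ at $\Lambda^*$, with derivative $(K-\kappa)\nu_{S,\Lambda^*}$. The limit now follows from \eqref{lims}. If $\mJ^0\ne\emptyset$, then $\bE V\ne0$, and \eqref{coerc} gives $\theta\ne0$.

Suppose that $\mJ^0=\emptyset$. We must show that $d=\Lambda(n^c)-\mathbf1$ is $O(1/c)$. Start from the identity
\[
n_id_i=n_i-\bE X_i+\bE\big[(X_i-n_i)^2/X_i\big].
\]
By the proof of Theorem~\ref{limit}, the last term is bounded and $\bE X_i=\sum_{j\in\mJ^+}\rho_{ji}\bE U_j+O(1)$. As $A^{-1/2}\alpha\in\mE$, we get $\Pi A^{1/2}d=O(1/c)$.

Summing the identity over $i$ and using $\sum_i\bE X_i\le\sum_in_i+J$, as in \eqref{sumX}, gives $\sum_in_id_i\ge-J$. Hence
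\[
\sum_{j\in\mJ^+}p_j^0\;\hat\rho_j\cdot A^{1/2}d=\alpha\cdot d\ge-O(1/c).
\]
By \eqref{thr}, $\hat\rho_j\cdot A^{1/2}d=-\bP(M_j=0)\le0$ for each $j\in\mJ^+$. So each of these numbers is $O(1/c)$. The component of $A^{1/2}d$ in $\mE$ is therefore $O(1/c)$ as well.

(b) Let $T=\mJ\setminus S$, and restrict attention to the routes that meet $S$. The likelihood ratio $L_c=\pi_S/\nu_{S,\Lambda^c}$ depends only on $K=k$, and it is proportional to $B_T(n^c-k)(\Lambda^c)^{-k}$. The network $T$ has the same $\Lambda^*$, $\mP$ and $H^\infty$ as the whole network. Applying \eqref{lims} to it, with populations $n^c-k$, gives
\begin{equation}\label{second}
c\,\Delta_i\Delta_l\log L_c(k)=c\log\big(1-H_{il}(n^c-k,0)\big)\longrightarrow-H_{il}^\infty
\end{equation}
for each fixed $k$.

Consider a subsequence along which $c\,\dH$ has a finite limit. Along it $\nu_{S,\Lambda^c}\to\nu_{S,\Lambda^*}$, so $c(\sqrt{L_c(k)}-1)$ is bounded for each $k$. Pass to a further subsequence on which it converges for every $k$, and call the limit $-F(k)/4$. By \eqref{second}, $F(k)$ is $k^\top H^\infty k$ plus an affine function of $k$. Fatou's lemma gives $\lim c^2\dH^2\ge\bE F(K)^2/16$, where $K$ is distributed as in the open network.

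We bound $\Var F(K)$ from below by conditioning on the exponential variables $W$. Given $W$, the law of $K$ is $\Poi(Z)$ with $Z=Q^\top W$. Keeping only the second-order terms in the Charlier expansion of $F$, and using $\bE Z_iZ_l\ge\kappa_i\kappa_l$, we get
\[
\bE\Var(F|W)\ge2\sum_{i,l}(H_{il}^\infty)^2\,\bE Z_iZ_l\ge2\,\|\diag(\kappa)^{1/2}H^\infty\diag(\kappa)^{1/2}\|_F^2.
\]
Next, $\bE[F|W]$ is $W^\top QH^\infty Q^\top W$ plus an affine function of $W$. Keeping only the second-order terms in its Laguerre expansion gives
\[
\Var\bE[F|W]\ge2\,\|QH^\infty Q^\top\|_F^2.
\]
Now $H^\infty\succeq0$ by \eqref{lims}, and $\Sigma=\diag(\kappa)+Q^\top Q$. By the triangle inequality for $\|(H^\infty)^{1/2}\Sigma(H^\infty)^{1/2}\|_F$, the sum of the two lower bounds is at least $\|\Sigma^{1/2}H^\infty\Sigma^{1/2}\|_F^2$. This proves the Hellinger bound.

Finally, if $c\,\dTV\to0$ along a subsequence, then $c\log L_c\to0$ pointwise along it. By \eqref{second}, $H^\infty$ then vanishes on the routes that meet $S$.
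\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
(a) Scale the given rates to one. Add a route $0$ with $\alpha_0=\sum_{i\in\mI}\alpha_i$. Add a queue that is visited by every route, with demands $\alpha_i/(2\alpha_0)$, and let it be the only queue on route $0$. Then $\Lambda^*=\mathbf1$, the new queue is the only bottleneck, and
\[
H^\infty=A^{-1}-\mathbf1\mathbf1^\top/(2\alpha_0).
\]
By Cauchy--Schwarz, $H^\infty\succeq\frac12A^{-1}$ on the original routes. Since $c\eps\to\|\Sigma^{1/2}A^{-1}\Sigma^{1/2}\|_F$, the claim follows from Theorem~\ref{rates}(b).

(b) Take one queue with demands $(\frac12,\frac12)$, then $J-2$ queues with demands $(1,0)$, and let $S$ be one queue with demands $(\frac12,0)$. With $\alpha=(1,1)$ we have $\Lambda^*=(1,1)$, the $J-2$ queues are critical, and $\gamma=2/c$. Here $\xi=(\frac12,-\frac12)\sum_jV_j$, and $\sum_jV_j/\sqrt2$ has the chi distribution with $J-2$ degrees of freedom. The mean of this distribution is at least $\sqrt{(J-2)/2}$, so $\theta_1\ge\frac12\sqrt{J-2}$. As $\bE|K_1-\kappa_1|=1$, Theorem~\ref{rates}(a) applies.
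\end{proof}

\appendix
\section{Proof of Lemma~\ref{bochner}.}\label{app}
Consider the generator
\[
\mL f(k)=\sum_lb_l(k)\Delta_lf(k)+\sum_lk_l\big(f(k-e_l)-f(k)\big).
\]
It is irreducible and reversible for $p$, with $-\bE[f\mL g]=\sum_i\bE[b_i\Delta_if\Delta_ig]$. For $k_i<\ell_i$, subtracting $\mL f(k)$ from $\mL f(k+e_i)$ gives
\[
\Delta_i\mL f=\mL_i\Delta_if-\Delta_if-\sum_lb_lH_{il}\Delta_lf.
\]
Here $\mL_i$ is the generator of the same form on the box $\{k\le\ell-e_i\}$, with birth rates $b_l(\cdot+e_i)$. It is reversible for the measure $b_ip$, so $-\bE[b_i\Delta_if\,\mL_i\Delta_if]\ge0$. Hence
\[
\bE(\mL f)^2=-\sum_i\bE[b_i\Delta_if\,\Delta_i\mL f]\ge\sum_i\bE[b_i(\Delta_if)^2]+\bE\sum_{i,l}H_{il}\,b_i\Delta_if\;b_l\Delta_lf\ge-\bE[f\mL f].
\]
Every non-zero eigenvalue of $-\mL$ is therefore at least one, which is the stated inequality.\qed

\end{document}
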